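\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{The massive phase of the raise and peel model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The raise and peel model is a one-parameter stochastic deformation of the O($n=1$) loop model. We prove that it has a phase transition. Whenever the adsorption rate $u$ is smaller than the inverse critical value of the contact process, in particular for $u\le 1/2$, the model with reflecting boundaries has a spectral gap and exponentially decaying correlations, uniformly in the system size. With two open boundaries it breaks a $\Z_2$ symmetry in the same range.
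\end{abstract}

\tableofcontents

\section{Introduction}

The Hamiltonian of the dense O($n=1$) loop model generates a Markov process \cite{PRGN}, and its groundstate can be described exactly for finite sizes. The case of two open boundaries was treated by de Gier, Ponsaing and Shigechi \cite{GPS} and by Cantini \cite{Can}. One application named in \cite{GPS} is the raise and peel model of de Gier, Nienhuis, Pearce and Rittenberg \cite{GNPR}, see also \cite{Pya}. In this model an interface grows by adsorbing single tiles at rate $u$, and loses whole layers in avalanches at rate $1$. The loop model is the point $u=1$.

It is natural to ask what surrounds this solvable point. Early finite size data \cite{GNPR} suggested a massive phase ending near $u=1/2$. Later simulations \cite{ALR,AR} led to the conjecture that the model is massive for all $u<1$ and gapless for $u\ge1$. For $u\neq1$ no integrable structure is known, there is no detailed balance, and a single move can change the interface over an arbitrary distance. To our knowledge, the massive phase has not previously been established for any $u>0$.

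Here we establish it for
\begin{equation}
0<u<u_*:=1/\lambda_c,
\end{equation}
where $\lambda_c$ is the critical value of the one-dimensional contact process. It is known that $\lambda_c\le1.942$ \cite{Lig95}, so $u_*>0.514$; numerically $u_*\approx0.606$. We do not reach the conjectured endpoint, and the range $u_*\le u<1$ remains open.

The proof has two steps. First, the points where the interface touches the substrate contain a contact process. Second, the infection paths of that process screen the avalanches completely, so that no information crosses them. The classical estimates for the supercritical contact process \cite{DG,DL,HL,Lig85} then control the whole interface. We also show that the model is monotone for all $u\le1$. This gives the thermodynamic limit of the order parameter on the whole interval $(0,1]$.

\section{The raise and peel model}

\subsection{Paths and moves}

\begin{defn}
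A \textbf{height profile} is a sequence of integers $h=(h_0,\ldots,h_L)$ with $h_{i+1}=h_i\pm1$ and $h_0$ even. For \textbf{reflecting boundaries} we take $L$ even, $h_0=h_L=0$ and $h_i\ge0$. For \textbf{open boundaries} we require only that
\begin{equation}
m(h):=\min_i h_i\in\{0,1\}.
\end{equation}
A \textbf{contact} is a site at which $h$ is minimal.
\end{defn}

For open boundaries these are the anchored cross-paths used in \cite{GPS}. In both cases a profile encodes a link pattern, with up-steps read as `(' and down-steps as `)'. Since $h_i\equiv i \pmod 2$, all contacts lie on one sublattice.

For $0<i<L$ the Temperley-Lieb generator $e_i$ acts as follows.
\begin{itemize}
\item[i.] At a \emph{peak}, where $h_{i\pm1}<h_i$, it does nothing.
\item[ii.] At a \emph{valley}, where $h_{i\pm1}>h_i$, it raises $h_i$ by $2$.
\item[iii.] At a \emph{slope} with $h_{i-1}<h_i<h_{i+1}$, it lowers $h_k$ by $2$ for $i<k<j$. Here $j$ is the first site after $i$ with $h_j=h_i$, and $j=L+1$ if there is none. A descending slope is treated by reflection. The number of lowered sites is the size of the \emph{avalanche}.
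\end{itemize}
For open boundaries there are two further generators: $e_0$ raises $h_0$ by $2$ if $h_0<h_1$, and $e_L$ raises $h_L$ by $2$ if $h_L<h_{L-1}$. If the minimum reaches $2$, we subtract $2$ from all heights.

\begin{defn}
The \textbf{raise and peel model} is the Markov process in which $e_i$, $0<i<L$, is applied at rate $u$ if $i$ is a valley and at rate $1$ otherwise. For open boundaries, $e_0$ and $e_L$ are applied at fixed rates $c_1,c_2>0$.
\end{defn}

The Hamiltonian $H$ is minus the generator. At $u=1$, with open boundaries, it is the operator studied in \cite{GPS},
\begin{equation}
H=c_1(1-e_0)+c_2(1-e_L)+\sum_{i=1}^{L-1}(1-e_i).
\end{equation}

Call a profile \emph{flat} if every second site is a contact. Slope moves take any profile to a flat one. For open boundaries, raising all contacts takes either flat profile to the other. Hence there is a unique stationary state, which we denote by $\pi_L$. It is the normalised groundstate of $H$.

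\subsection{Results}

Throughout, $c$ and $C$ are positive constants. They may depend on $u$, $c_1$ and $c_2$, but not on $L$, and they may change from line to line. Let $\rho(u)$ be the density of the upper invariant measure of the contact process with infection rate $1$ per neighbour and recovery rate $u$. It is positive for $u<u_*$, and by \cite{HL}
\begin{equation}
\rho(u)\ge\tfrac12\left(1+\sqrt{1-2u}\right)\qquad(u\le 1/2).
\label{HL}
\end{equation}

\begin{thm}\label{th:massive}
Let $0<u<u_*$ and take reflecting boundaries.
\begin{itemize}
\item[i.] For every even $i$ we have $\pi_L(h_i=0)\ge\rho(u)$. An interval of length $\ell$ is free of contacts with probability at most $C\e^{-c\ell}$. In particular, the height at a given site and the size of the avalanche triggered there have exponential tails.
\item[ii.] Every non-zero eigenvalue $E$ of $H$ satisfies $\operatorname{Re}E\ge c$. The mixing time is at most $CL$.
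\item[iii.] If the event $A$ depends on $h_0,\ldots,h_x$ and the event $B$ on $h_{x+r},\ldots,h_L$, then
\begin{equation}
|\pi_L(A\cap B)-\pi_L(A)\pi_L(B)|\le C\e^{-cr}.
\end{equation}
In the stationary process, an event at time $0$ and an event involving $k$ heights at time $t$ have covariance at most $Ck\,\e^{-ct}$ in absolute value.
\end{itemize}
\end{thm}

For open boundaries there is no substrate to select a sublattice. If $L$ is odd and $c_1=c_2$, the reflection $i\mapsto L-i$, followed by a shift of all heights by $\pm1$, is a symmetry of the model. It exchanges the two values of $m$. The next theorem says that this symmetry is spontaneously broken.

\begin{thm}\label{th:open}
Let $0<u<u_*$ and take open boundaries. In the stationary process, $m$ changes at mean rate at most $C\e^{-cL}$. If $L$ is odd and $c_1=c_2$, then each value of $m$ has probability $1/2$, and for large $L$ the mixing time is at least $\e^{cL}$.
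\end{thm}

The last theorem shows that the phase of Theorem~\ref{th:massive} ends at or before the solvable point.

\begin{thm}\label{th:limit}
Let $0<u\le1$ and take reflecting boundaries. The limit
\begin{equation}
\theta(u)=\lim\pi_L(h_i=0)\qquad(i\text{ even},\ i\to\infty,\ L-i\to\infty)
\end{equation}
exists, and $\pi_L(h_i=0)\ge\theta(u)$ for all $L$ and all even $i$. We have $\theta(u)\ge\rho(u)>0$ for $u<u_*$, whereas $\theta(1)=0$.
\end{thm}

By \eqref{HL} we have $\theta(1/2)\ge1/2$. So the massive phase does not end at $u=1/2$.

\subsection{Examples: $L=4$ and $L=6$}

For reflecting boundaries and $L=4$ the profiles are $(0,1,0,1,0)$ and $(0,1,2,1,0)$. The contact at site $2$ disappears at rate $u$, and is restored at rate $1$ from each side. Its stationary probability is $2/(2+u)$. This is exactly a contact process on one site with two permanently infected neighbours.

For $L=6$ the avalanche triggered at site $1$ of $(0,1,2,3,2,1,0)$ restores the contacts at both $2$ and $4$, while the contact process would restore only the first. In general the non-local part of an avalanche can only produce extra contacts, as we now make precise.

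\section{Graphical construction}

\subsection{Clocks and infection paths}

Let $u\le1$. Attach to each $i\in\Z$ an independent Poisson clock of rate $1$, running for all real times. Declare each ring, independently, to be \emph{strong} with probability $u$ and \emph{weak} otherwise. At a site $0<i<L$, a strong ring applies $e_i$, and a weak ring applies $e_i$ unless $i$ is a valley. The other clocks are ignored, and for open boundaries $e_0$ and $e_L$ get clocks of their own. This constructs the model for all initial profiles simultaneously.

The same clocks define the model with reflecting boundaries on any subinterval of $[0,L]$ with even endpoints.

\begin{defn}
An \textbf{infection path}, or simply a \textbf{path}, is a right-continuous step function $\gamma$ from a time interval to $2\Z$ such that
\begin{itemize}
\item[i.] no strong ring occurs at the site occupied by $\gamma$;
\item[ii.] each jump is between sites $i-1$ and $i+1$, in either direction, at a time when clock $i$ rings.
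\end{itemize}
\end{defn}

For reflecting boundaries we use the \emph{projection} $\bar\gamma=\min(\max(\gamma,0),L)$. It obeys the same two rules, except that it may meet strong rings at $0$ and $L$, which the model ignores.

\begin{lem}\label{le:contact}
Consider the model with reflecting boundaries on a subinterval of $[0,L]$, with even endpoints, that contains the range of a projected path $\bar\gamma$. If $\bar\gamma$ occupies a contact at some time, it occupies a contact at all later times.
\end{lem}

\begin{proof}
Every site lowered by an avalanche had height at least $2$. So a contact can only be destroyed by raising it. An interior contact is a valley, so this needs a strong ring there, and the path avoids such rings.

Suppose that the path jumps from a contact $i-1$ to $i+1$. Before the ring we have $h_i=1$. Either $h_{i+1}=0$ already, or $h_{i+1}=2$ and $i$ is a slope. In the second case the ring, strong or weak, lowers $h_{i+1}$ to $0$. Jumps to the left are symmetric.
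\end{proof}

\subsection{Screening}

Lemma~\ref{le:contact} says nothing about the heights between the contacts. These are controlled by the following property.

\begin{lem}\label{le:screen}
Let $\alpha\le\beta$ be projected paths on the time interval $[s,t]$. Let $h$ and $h'$ be two processes as in Lemma~\ref{le:contact}, driven by the same clocks, on possibly different intervals that both contain the ranges of $\alpha$ and $\beta$. Suppose that at time $s$ they both vanish at $\alpha(s)$ and $\beta(s)$, and agree on $[\alpha(s),\beta(s)]$. Then at time $t$ they agree on $[\alpha(t),\beta(t)]$.
\end{lem}

\begin{proof}
By Lemma~\ref{le:contact} both profiles vanish along both paths. We use induction over the finitely many rings in $[0,L]\times(s,t]$. Let $[x,y]$ be the interval between the paths just before a ring at $i$.

An avalanche starts from a site of height at least $1$ and stops when the profile returns to that height. It therefore never reaches a contact. There are three cases.
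\begin{itemize}
\item If $i\notin[x,y]$, the heights in $[x,y]$ do not change.
\item If $i\in\{x,y\}$, the ring is ignored or is a weak ring at a valley, so nothing happens.
\item If $x<i<y$, the type of $i$ and the effect of the move are determined by the heights in $[x,y]$. They are thus the same for $h$ and $h'$.
\end{itemize}
So the profiles still agree on $[x,y]$. If the ring makes $\beta$ jump from $y$ to $y+2$, both profiles equal $(0,1,0)$ on $\{y,y+1,y+2\}$ afterwards. They therefore agree on the enlarged interval. An outward jump of $\alpha$ is symmetric, and an inward jump only shrinks the interval.
\end{proof}

\subsection{The contact process}

For $A\subset2\Z$, let $\xi^A_t$ be the set of positions at time $t$ of paths that start in $A$ at time $0$. A site leaves this set at rate $u$. It enters at a rate equal to the number of its two neighbours in $2\Z$ that belong to the set. Up to a change of time unit, $\xi^A_t$ is the contact process with parameter $\lambda=1/u$.

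For $u<u_*$ this process is supercritical, and we use the following known facts. There are constants $a,p>0$ such that:
\begin{itemize}
\item[(F1)] $\xi^{\{0\}}$ survives with probability $\rho(u)$, and $\xi^A$ dies out with probability at most $C\e^{-c|A|}$.
\item[(F2)] The probability that $\xi^{\{0\}}$ is alive at time $t$ but dies out later is at most $C\e^{-ct}$.
\item[(F3)] For $A=2\Z\cap(-\infty,0]$ we have $\PP(\max\xi^A_t<at)\le C\e^{-ct}$.
\item[(F4)] With probability at least $p$ there is a path of infinite duration that starts at $0$ at time $0$ and stays in $[0,\infty)$.
\item[(F5)] With probability tending to $1$ as $n\to\infty$, a given set of $n$ consecutive sites of $2\Z$ contains a path defined on $[0,\e^{cn}]$.
\end{itemize}
For (F1)--(F4) see \cite{DG} and \cite[Chapter VI]{Lig85}. For (F5) see \cite{DL}. The law of the clocks is invariant under reflection of space and of time, so the reflected statements hold too.

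We also use an elementary speed bound. Given a half-line and a time window of length $t$, the furthest that a path can get beyond the half-line is stochastically at most twice a Poisson variable of mean $t$. Indeed, each further step needs a new ring at the next odd site.

\section{Reflecting boundaries}

In this section $u<u_*$, and we prove Theorem~\ref{th:massive}.

\subsection{Spectral gap}

Let $t\ge L/a$. By (F3), with probability at least $1-C\e^{-ct}$ there is a path $\gamma$ with $\gamma(0)\le0$ and $\gamma(t)\ge L$. Apply Lemma~\ref{le:screen} with $\alpha\equiv0$ and $\beta=\bar\gamma$. The constant path $\alpha$ is allowed, because the model ignores the clock at $0$. At time $0$ the interval between the paths is $\{0\}$, and at time $t$ it is $[0,L]$. Hence
\begin{equation}
\PP\bigl(h(t)\text{ is the same for all initial profiles}\bigr)\ge1-C\e^{-ct}\qquad(t\ge L/a).
\label{couple}
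\end{equation}
This bounds the mixing time by $CL$.

Let $f$ be an eigenfunction of the generator with eigenvalue $-E\neq0$. It is not constant, so we can choose $h,h'$ with $f(h)\ne f(h')$. By \eqref{couple},
\begin{equation}
\e^{-t\operatorname{Re}E}\,|f(h)-f(h')|=\bigl|\EE\,[f(h(t))-f(h'(t))]\bigr|\le2C\|f\|_\infty\e^{-ct}.
\end{equation}
Letting $t\to\infty$ gives $\operatorname{Re}E\ge c$. This proves part ii.

By \eqref{couple} we may also start the process at time $-\infty$. This realises the stationary process $h(t)$ as a function of the clocks before time $t$. We use this version in the rest of the section.

\subsection{Contacts}

Suppose that a path defined on $(-\infty,t]$ ends at $i$. Almost surely no such path stays in a bounded set, since the contact process on a finite set dies out. Its projection therefore visits $0$ or $L$, which are permanent contacts. Lemma~\ref{le:contact} gives
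\begin{equation}
\text{a path on $(-\infty,t]$ ends at $i\in[0,L]$}\quad\Longrightarrow\quad h_i(t)=0.
\label{infected}
\end{equation}
The time-reversed form of (F1) now gives the first two claims of part i.

The height at a site is at most its distance to the nearest contact. The avalanche triggered at a site is confined between the nearest contacts on its two sides. Both therefore have exponential tails.

\subsection{Correlations}

\begin{lem}\label{le:local}
For each site $i$ and each $R>0$ there is a random variable $h_i^{(R)}$, depending only on the clocks in $[i-R,i+R]\times[-R,0]$, such that
\begin{equation}
\PP\bigl(h_i(0)\neq h_i^{(R)}\bigr)\le C\e^{-cR}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $R$ is large. Put
\[
T=R/5,\qquad\varepsilon=\min(a,1)/8,\qquad t_1=-T+\varepsilon T.
\]
Let $I$ be the largest interval with even endpoints inside $[0,L]\cap[i-R,i+R]$. Let $h'$ be the model on $I$, started from the flat profile at time $t_1$. We take $h_i^{(R)}=h_i'(0)$.

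Each of the following events has probability at least $1-C\e^{-cR}$.
\begin{itemize}
\item[(a)] Every path on $[-T,0]$ that comes within distance $2$ of $i$ stays within distance $R-2$ of $i$. This follows from the speed bound, applied in both directions of space and time, because a violation needs about $5T/2$ steps.
\item[(b)] There is a path $\beta$ with $\beta(-T)\le i-aT/2$ and $\beta(0)>i$. This is (F3).
\item[(c)] No path starting in $(-\infty,i-aT/2]$ at time $-T$ reaches $[i,\infty)$ by time $t_1$. This follows from the speed bound, because it would need $aT/4\ge2\varepsilon T$ steps.
\item[(d)] If a site within distance $R$ of $i$ is the endpoint of a path on $[-T,t_1]$, then it is the endpoint of a path on $(-\infty,t_1]$. This follows from (F2), reversed in time, and a union bound.
\end{itemize}
The same bound holds for the mirror images of (b) and (c) about $i$.

Assume that all these events occur. We obtain paths $\alpha$ and $\beta$ with
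\begin{equation}
\beta(t_1)<i<\alpha(t_1),\qquad\alpha(0)<i<\beta(0).
\end{equation}
By (a), their projections stay in $I$. By (d) and \eqref{infected}, $h$ vanishes at both projected paths at time $t_1$. So does $h'$, which is flat. By Lemma~\ref{le:contact}, both profiles vanish along both projected paths throughout $[t_1,0]$.

Let $s>t_1$ be the earliest time such that $\alpha\le\beta$ on $[s,0]$. At time $s$ either one path jumps onto the other, or they exchange positions using the same ring. Hence $\bar\beta(s)-\bar\alpha(s)\in\{0,2\}$. Between the projected paths, both profiles then equal $(0)$ or both equal $(0,1,0)$.

Lemma~\ref{le:screen} shows that $h(0)$ and $h'(0)$ agree on $[\bar\alpha(0),\bar\beta(0)]$, which contains $i$.
\end{proof}

To prove part iii, we may take $r$ large. For each site $i\le x$ or $i\ge x+r$, replace $h_i(0)$ by $h_i^{(R_i)}$ with $R_i=|i-x-r/2|-1$. The new variables on the left are independent of those on the right, because they use disjoint sets of clocks. The probability that any replacement changes a value is at most
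\begin{equation}
\sum_iC\e^{-cR_i}\le C\e^{-cr}.
\end{equation}
This gives the spatial estimate.

For the estimate in time, replace the $k$ heights at time $t$ by their local versions with $R=t$. These are independent of the clocks before time $0$, and hence of $h(0)$. The error has probability at most $Ck\,\e^{-ct}$. This completes the proof of Theorem~\ref{th:massive}.

\section{Open boundaries}

We now prove Theorem~\ref{th:open}, and may assume that $L$ is large. Fix an initial profile. Let $J$ be the set of sites in $[1,L-1]$ with the parity of its contacts, and define paths on this sublattice as before.

A contact in $J$ is a valley. An avalanche lowers only sites of height at least $m+2$, so it neither lowers the minimum nor changes a contact. The proof of Lemma~\ref{le:contact} therefore applies with height $0$ replaced by $m$. A path in $J$ that starts at a contact stays on contacts, and $m$ cannot change while it lasts.

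\begin{lem}\label{le:survive}
There is $p_0>0$ such that, for large $L$ and every initial profile, $m$ stays constant for a time $T_L=\e^{cL}$ with probability at least $p_0$.
\end{lem}

\begin{proof}
Suppose first that some $x\in J$ is a contact. Consider the event that there is a path of infinite duration from $x$ that stays in $[x,\infty)$, and the corresponding event for $(-\infty,x]$. Both are increasing in the rings between the sites of the sublattice, and decreasing in the strong rings on it. By (F4) and the Harris inequality they occur together with probability at least $p^2$.

Paths of infinite duration are almost surely unbounded. Stop these two, $\gamma_+$ and $\gamma_-$, when they reach the right and left ends of $J$ respectively. By (F5), with probability tending to $1$ there is also a path $\gamma$ in $J$ defined on $[0,T_L]$.

We claim that a path in $J$ from $x$ then lasts until time $T_L$. This is clear if $\gamma_+$ or $\gamma_-$ has not been stopped by that time. Otherwise assume $\gamma(0)\ge x$, the other case being symmetric. Then $\gamma_+$ starts weakly to the left of $\gamma$ and ends weakly to its right. The two paths therefore meet, or exchange positions at a single ring. In either case we follow $\gamma_+$ up to that moment and $\gamma$ afterwards. So $m$ stays constant until $T_L$ with probability at least $p^2-o(1)$.

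If there is no contact in $J$, there is one at an end, say at $0$. With probability $1/(1+c_1)$, clock $1$ rings before $e_0$ is applied. Site $2$ is then a contact and $m$ has not changed. The first case and the strong Markov property finish the proof.
\end{proof}

Apply Lemma~\ref{le:survive} at the successive changes of $m$. After each change, the next one takes longer than $T_L$ with conditional probability at least $p_0$. The expected number of changes in $[0,T_L]$ is thus at most $1/p_0$. Their stationary rate is at most $1/(p_0T_L)$, which is the first claim of Theorem~\ref{th:open}.

If $L$ is odd and $c_1=c_2$, uniqueness of $\pi_L$ and reflection symmetry give $\pi_L(m=0)=1/2$. In the stationary process $m(h(t))\ne m(h(0))$ with probability at most $Ct\,\e^{-cL}$. The same bound therefore holds for at least one fixed initial profile. From that profile, the total variation distance to $\pi_L$ at time $t$ is at least $1/2-Ct\,\e^{-cL}$. This proves the bound on the mixing time.

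\section{Monotonicity and the solvable point}

We return to reflecting boundaries and prove Theorem~\ref{th:limit}. Avalanches do not preserve the pointwise order of heights, so we use a different order.

\subsection{Order on link patterns}

The sites $0,\ldots,L$ label the gaps between, and on either side of, the ends of the links. The links cut the half-plane into regions. Two sites $i\le j$ belong to the same region exactly when
\begin{equation}
h_i=h_j=\min_{i\le k\le j}h_k.
\end{equation}
The regions partition the even sites into \emph{blocks}, and the block of $0$ is the set of contacts. The generator $e_i$ closes off gap $i$ with a small link and joins the regions on its two sides. In terms of blocks, for $0<i<L$:
\begin{itemize}
\item[i.] For even $i$, $e_i$ makes $i$ a singleton. The site $i$ is a valley if and only if its block has elements on both sides of it.
\item[ii.] For odd $i$, $e_i$ merges the blocks of $i-1$ and $i+1$. The site $i$ is a valley if and only if $i-1$ is the last element of its block and $i+1$ is the first element of its block.
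\end{itemize}
Both descriptions of valleys follow from one observation. A site $k<L$ shares its region with a later site exactly when $h_{k+1}>h_k$, and symmetrically on the left.

Write $h\preceq h'$ if every block of $h$ is contained in a block of $h'$.

\begin{lem}\label{le:mono}
For $u\le1$ the graphical construction preserves $\preceq$. This remains true if the larger profile ignores some of the rings at even sites.
\end{lem}

\begin{proof}
Applying the same $e_i$ to both profiles preserves the order. So does applying an even generator only to $h$, or an odd generator only to $h'$. It remains to exclude the other two possibilities at a weak ring.

If an even site is a valley of $h$, then by i.\ it is a valley of $h'$. So an even generator is never applied to $h'$ alone. If an odd site is a valley of $h'$, then by ii.\ it is a valley of $h$. So an odd generator is never applied to $h$ alone.
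\end{proof}

\subsection{Thermodynamic limit}

Let $I\subset I'$ be intervals with even endpoints. Extend the model on $I$ by the flat profile on $I'\setminus I$. The result is the model on $I'$ with the clocks at even sites outside the interior of $I$ ignored.

Start both models flat and let time tend to infinity. By Lemma~\ref{le:mono}, the stationary probability of a contact at an even site of $I$ is at least as large on $I$ as on $I'$. Hence $\pi_L(h_i=0)$ is non-increasing in the distance from $i$ to each boundary, and converges to its infimum $\theta(u)$. Theorem~\ref{th:massive} gives $\theta(u)\ge\rho(u)$ for $u<u_*$.

At $u=1$ all rings are strong, and we have the familiar percolation picture of the loop model. Draw a time line through each even site and cut it at each ring of its clock. At each ring of an odd clock, join the two adjacent lines by a bridge. Start from the flat profile at time $-T$. By i.\ and ii.\ and induction over the rings, $i$ is a contact at time $0$ only if $(i,0)$ is connected to the sides or the bottom of $[0,L]\times[-T,0]$. Here connections may run in both time directions.

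Cuts and bridges have equal rates, and in this case there is almost surely no unbounded cluster \cite{BG}. Letting $T\to\infty$, and then $i,\,L-i\to\infty$, gives $\theta(1)=0$. This proves Theorem~\ref{th:limit}.

\section{Conclusion}

For $u<u_*$ the raise and peel model with reflecting boundaries has a positive density of contacts, exponentially small avalanche tails, a spectral gap and a finite correlation length. With two open boundaries it has two long-lived phases, exchanged by reflection. The density of contacts vanishes at $u=1$, so there is a phase transition in $[u_*,1]$.

The conjecture that the transition lies exactly at the O($n=1$) loop model is not proved here. The loss occurs in Lemma~\ref{le:contact}, which keeps only the first of the contacts restored by an avalanche. The others become essential as $u$ approaches $1$. Lemma~\ref{le:mono} holds on the whole interval $(0,1]$ and may allow percolation methods to be used there. Our arguments give no information for $u>1$.

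\end{document}
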